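# The Structure of Selmer Groups of Hecke Characters of Imaginary Quadratic Fields

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A special value formula gives the order of an arithmetic group. Kolyvagin [Kol] found that for cyclotomic class groups the values of enough twists give more: they determine the group up to isomorphism. Mazur and Rubin [MR] made this into a general theory. Kurihara [Kur] and Kim [Kim] obtained such results for Selmer groups of elliptic curves over $\mathbb Q$, under a large image hypothesis which excludes complex multiplication. Here we prove a structure theorem for Selmer groups of Hecke characters, in every rank and at every prime.

Let $E$ be an elliptic curve over an imaginary quadratic field $K$, with complex multiplication by $\mathcal O_K$ and Grössencharacter $\psi_E$. Dee [Dee, Theorem 1.0.1] expressed the order of the $p$-primary Selmer group of $\psi_E^k$ in terms of $L(\overline\psi_E^k,k)$, for good supersingular $p>\max(3,k)$. The case $k=1$ is due to Rubin [Ru] and the ordinary case to Guo [Guo]; see also [Han]. Johnson-Leung and Kings [JLK] later proved the main conjecture for $K$ at all primes, and Burungale and Flach [BF] deduced from it the full Birch and Swinnerton-Dyer formula in analytic rank zero. Formulae of this kind compute an order. When the $L$-value vanishes, they say only that the Selmer group is infinite.

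Now let $K$ be any imaginary quadratic field and $k\ge1$. Let $\psi$ be a Hecke character of $K$ of conductor $\mathfrak f$, with $\psi((a))=a^k$ for $a\equiv1\bmod\mathfrak f$. Let $p$ be any prime. Write $\Phi$ for the $p$-adic field generated by the values of $\psi$, with integers $\mathcal O$ and uniformiser $\pi$. Put $A=(\Phi/\mathcal O)(\psi)$ and let $S=H^1_f(K,A)$ be the Bloch–Kato Selmer group. Its dual has the form
$$S^\vee\cong\bigoplus_{j\ge1}\mathcal O/\pi^{a_j},\qquad \infty\ge a_1\ge a_2\ge\cdots,$$
where $\pi^\infty=0$. The number $r$ of infinite $a_j$ is the corank of $S$. Let $\mathcal A$ be the piecewise linear function on $[r,\infty)$ with $\mathcal A(i)=\sum_{j>i}a_j$ at integers $i$.

An *auxiliary prime of level $n$* is a prime $\mathfrak q\nmid p\mathfrak f$ with $N\mathfrak q\equiv\psi(\mathfrak q)\equiv1\bmod p^n$, together with a homomorphism $\ell_{\mathfrak q}:G_K\to\mathbb Z/p^n$ which is unramified outside $\mathfrak q$ and surjective on inertia at $\mathfrak q$. A finite set $J$ of auxiliary primes of level $n$, with distinct underlying primes, is *admissible* if $\ell_{\mathfrak q}(\mathrm{Frob}_{\mathfrak q'})=0$ for all $\mathfrak q\ne\mathfrak q'$ in $J$. Let $\ell_{\mathfrak q}(\mathfrak b)$ be the integer in $[0,p^n)$ representing the value of $\ell_{\mathfrak q}$ on the Artin symbol of $\mathfrak b$. Put
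$$\delta(J)=\frac1\Omega\sum_{\mathfrak b}\Big(\prod_{\mathfrak q\in J}\ell_{\mathfrak q}(\mathfrak b)\Big)\frac{\overline\psi(\mathfrak b)}{N\mathfrak b^{s}}\bigg|_{s=k},$$
where $\mathfrak b$ runs over the integral ideals prime to $p\mathfrak f$ and to $J$, and $\Omega$ is the period of Section 3.2. This is an algebraic number, and a finite linear combination of twisted Hecke $L$-values. Define
$$d_i=\liminf_{n\to\infty}\ \inf_J\ \operatorname{ord}_\pi\delta(J)\ -\ \tau,$$
with $J$ running over the admissible sets of level $n$ and size $i$. The integer $\tau$, given by (1) below, collects the Tamagawa and torsion terms and does not depend on $i$.

Our main result is as follows.

**Theorem 1.0.1**
*Let $K$, $\psi$ and $p$ be arbitrary as above.*

*(i) We have $d_0=\operatorname{length}S$, and the corank $r$ of $S$ is the least $i$ with $d_i<\infty$.*

*(ii) Let $\mathcal N$ be the greatest convex non-increasing function on $[r,\infty)$ with $\mathcal N(i)\le d_i$ for all integers $i\ge r$. Then*
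$$\mathcal A\le\mathcal N\le\mathcal A+e,$$
*where $e\ge0$ is the integer defined in (2).*

*(iii) If $\psi\bmod\pi$ is neither trivial nor cyclotomic, then $e=0$, and so*
$$S\cong(\Phi/\mathcal O)^r\oplus\bigoplus_{j>r}\mathcal O/\pi^{\mathcal N(j-1)-\mathcal N(j)}.$$

The equality $d_0=\operatorname{length}S$ is the Bloch–Kato order formula, of which Dee's theorem is a case. It follows from [JLK] by a standard descent; the new information is in the $d_i$ with $i>0$. Every case treated by Dee falls under (iii), by [Dee, Lemma 3.4.1]. So do ordinary, ramified and bad primes, and $p=2,3$, whenever the residual condition holds. The slopes of $\mathcal N$ do not depend on $\Omega$ or $\tau$.

One would like $\mathcal N=\mathcal A$ with no hypothesis. We show in Section 5.2 that this is false, so some error term in (ii) is necessary. Our proof gives no bound on the level $n$ at which the limit defining $d_i$ is attained.

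The arithmetic inputs are the main conjecture and Kato's explicit reciprocity law. We combine them with Kolyvagin's derivative classes. The theorems of [MR] do not apply at all primes, so we prove what we need directly. Three ideas are borrowed:

- passing to a limit of auxiliary primes along an ultrafilter, as in Sweeting [Sw];
- exchanging auxiliary primes one at a time, as in Howard's appendix to [MR];
- applying the main conjecture at a nearby character, as in [BCGS].

For $k=1$ we obtain the following.

**Theorem 1.0.2**
*Let $E/\mathbb Q$ have complex multiplication by $\mathcal O_K$, and take $\psi=\psi_E$. For every prime $p$, the corank $r$ of $\mathrm{Sel}_{p^\infty}(E/\mathbb Q)$ is the least $i$ with $d_i<\infty$. If $p\nmid2\operatorname{disc}K$ and $E(K)[p]=0$, then*
$$\mathrm{Sel}_{p^\infty}(E/\mathbb Q)\cong(\mathbb Q_p/\mathbb Z_p)^r\oplus\bigoplus_{j>r}\mathbb Z/p^{\mathcal N(j-1)-\mathcal N(j)}.$$

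## 2 Notations and Conventions

We regard $\overline{\mathbb Q}$ as a subfield of $\mathbb C$ and of $\overline{\mathbb Q}_p$. The valuation $\operatorname{ord}=\operatorname{ord}_\pi$ on $\overline{\mathbb Q}_p$ has $\operatorname{ord}\pi=1$. Put $\mathbb F=\mathcal O/\pi$ and $D=\Phi/\mathcal O$. For an $\mathcal O$-module $X$, write $X^\vee=\mathrm{Hom}_{\mathcal O}(X,D)$, and write $\operatorname{len}X\le\infty$ for its length.

Frobenius elements are arithmetic, and $\epsilon$ is the cyclotomic character. Let $\Sigma$ be the set of primes dividing $p\mathfrak f$. Let $G_\Sigma$ be the Galois group of the maximal extension of $K$ unramified outside $\Sigma$. Let $K_\infty/K$ be the $\mathbb Z_p^2$-extension, $\Gamma$ its Galois group, and $\Lambda=\mathcal O[[\Gamma]]$.

## 3 Background

### 3.1 $p$-adic Theory

We use the exponential and dual exponential maps of [BK] and [Ka1]. Their denominators stay bounded in unramified extensions.

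**Lemma 3.1.1** *Let $F/\mathbb Q_p$ be finite, and let $T$ be a lattice in a de Rham representation $V$ of $G_F$. There is a lattice $\mathcal D\subset D^0_{dR}(V)$ such that $\exp^*H^1(F',T)\subset\mathcal O_{F'}\otimes_{\mathcal O_F}\mathcal D$ for every finite unramified $F'/F$.*

*Proof:* Put $W=V^*(1)$. For large $h$, the exponential of $W$ is given by the connecting map of
$$0\to W\to(B_{cris}^{\varphi=1}\cap \mathrm{Fil}^{-h}B_{dR})\otimes W\to(\mathrm{Fil}^{-h}B_{dR}/B^+_{dR})\otimes W\to0.$$
This is an exact sequence of Banach representations of $G_F$. Fix a lattice $\mathcal E$ in the tangent space of $W$. The union of the $\mathcal O_{F'}\otimes\mathcal E$ is bounded in the right hand term. By the open mapping theorem it lifts to a bounded subset of the middle term, so the resulting cocycles take values in one bounded subset of $W$.

After shrinking $\mathcal E$, therefore, $\exp(\mathcal O_{F'}\otimes\mathcal E)$ lies in the image of $H^1(F',T^*(1))$ for all $F'$. The map $\exp^*$ is the transpose of $\exp$ [Ka1, II.1.4.1], and $\mathcal O_{F'}$ is self-dual for the trace to $\mathcal O_F$. So we may take $\mathcal D$ dual to $\mathcal E$. $\square$

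### 3.2 Grössencharacters and periods

We also write $\psi:G_\Sigma\to\mathcal O^\times$ for the character sending $\mathrm{Frob}_{\mathfrak q}$ to $\psi(\mathfrak q)$. It is de Rham and pure of weight $-k$, with Hodge–Tate weights $k$ and $0$ at the two embeddings of $K$. The image of $(\psi,\epsilon)$ has $\mathbb Z_p$-rank two, so
$$K_\infty\subset K(A,\mu_{p^\infty}).$$

For $v\in\Sigma$, the restriction of $\psi$ to $G_{K_v}$ is neither $1$ nor $\epsilon$. If $v\nmid p$, this is because $\psi$ is ramified at $v$. If $v\mid p$, purity excludes $1$ and allows $\epsilon$ only when $k=2$; in that case the Hodge–Tate weights exclude it.

Let $L$ be the number field generated by the values of $\psi$. In [Ka2, §15.8] two $L$-lines are attached to $\psi$, a Betti line and a line of differentials, with a period map between them. Choose bases $\gamma$ and $\omega$ respectively, and define $\Omega$ by $\mathrm{per}(\omega)=\Omega\gamma$. It is an algebraic multiple of the $k$-th power of a period of a CM elliptic curve. The group $G_K$ acts on $\Phi\gamma$ by $\psi^{-1}$.

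### 3.3 The Galois representations

Put $T=(\mathcal O\gamma)(1)$, $V=T\otimes\Phi$ and $A'=V/T$, so that $A=T^\vee(1)$. We fix identifications of $\mathcal O$-modules $T=\mathcal O$ and $A=A'=D$. Let $S'=H^1_f(K,A')$.

By Section 3.2, $H^0(K_v,A)$ and $H^0(K_v,A')$ are finite for $v\in\Sigma$. Hence
$$\mathcal L_\Sigma=\bigoplus_{v\in\Sigma}H^1(K_v,T)$$
has rank two, and its terms with $v\nmid p$ are finite. By purity $D_{cris}(\Phi(\psi))^{\varphi=1}=0$. So the dual exponential maps $H^1(K\otimes\mathbb Q_p,V)$ onto $\Phi\omega$, with kernel $H^1_f$. On $\mathcal L_\Sigma$ write $\exp^*=\pi^b\lambda_p\cdot\omega$, with $\lambda_p:\mathcal L_\Sigma\to\mathcal O$ surjective. Then $S$ consists of the classes in $H^1(G_\Sigma,A)$ which annihilate $\ker\lambda_p$ under local duality. Put
$$\tau=b+\sum_{v\in\Sigma}\operatorname{len}H^0(K_v,A)-\operatorname{len}H^0(K,A)-\operatorname{len}H^0(K,A').\tag{1}$$

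For a finite set $Q$ of primes, let $U_n(Q)$ be the group of $\alpha\in K^\times$ whose valuation is divisible by $p^n$ at every prime outside $Q$. Put
$$\mathcal K_n=K\big(A[p^n],\mu_{p^n},U_n(\emptyset)^{1/p^n}\big),\qquad\mathcal K=\bigcup_n\mathcal K_n .$$
The fields $\mathcal K_n$ are finite over $K$, increasing, and unramified outside $\Sigma$. Define
$$Z=\ker\big(S\to H^1(\mathcal K,A)\big),\quad Z'=\ker\big(S'\to H^1(\mathcal K,A')\big),\quad e=\operatorname{len}Z+\operatorname{len}Z'.\tag{2}$$

**Lemma 3.3.1** *Let $F\supset F_0$ be Galois extensions of $K$. Suppose that $F_0/K$ is abelian, and that $G(F/F_0)$ is an abelian pro-$p$ group on which $G_K$ acts by $\epsilon$. Let $W$ be a torsion $\mathcal O$-module on which $G_K$ acts by a character $\chi$, with $G_{F_0}$ acting trivially. Then $H^1(F/K,W)$ is killed by $(\chi(g)-1)(\chi(h)-\epsilon(h))$ for all $g,h\in G_K$.*

*Proof:* The first factor kills $H^1(F_0/K,W)$, because $G(F_0/K)$ is abelian. The second kills $\mathrm{Hom}_{G_K}(G(F/F_0),W)$. Apply inflation and restriction. $\square$

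**Corollary 3.3.2** *The number $e$ is finite. It is zero if $\psi\bmod\pi$ is neither trivial nor cyclotomic.*

*Proof:* The groups $S$ and $S'$ are cofinitely generated. Apply the lemma with $F=\mathcal K$ and $\chi=\psi$ or $\epsilon\psi^{-1}$. $\square$

**Lemma 3.3.3** *Let $\mathfrak r\notin Q\cup\Sigma$ be a prime with $N\mathfrak r\equiv1\bmod p^n$. The following are equivalent.*

- *There is a homomorphism $G_K\to\mathbb Z/p^n$ which is unramified outside $\mathfrak r$, surjective on inertia at $\mathfrak r$, and locally trivial at $Q$.*
- *Every element of $U_n(Q)$ is a $p^n$-th power in $K_{\mathfrak r}$.*

*Proof:* Consider the homomorphisms unramified outside $\mathfrak r$ and locally trivial at $Q$. By Poitou–Tate duality for $\mathbb Z/p^n$ and $\mu_{p^n}$, their restrictions to $\mathcal O_{K_{\mathfrak r}}^\times$ are exactly the characters which kill the image of $U_n(Q)$ in $\mathcal O_{K_{\mathfrak r}}^\times/p^n\cong\mathbb Z/p^n$. $\square$

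In particular, every auxiliary prime of level $n$ splits completely in $\mathcal K_n$.

### 3.4 Iwasawa Theory

For a nonzero ideal $\mathfrak m$, the elliptic units give classes
$${}_{\mathfrak a}z_{p^\infty\mathfrak m}=(N\mathfrak a-\sigma_{\mathfrak a})z_{p^\infty\mathfrak m}\in\varprojlim_{F\subset K(p^\infty\mathfrak m)}H^1(\mathcal O_F[1/p],\mathbb Z_p(1))$$
for $\mathfrak a$ prime to $6p\mathfrak m$. Here $z_{p^\infty\mathfrak m}$ is defined over the total ring of fractions of the completed group ring. For $\mathfrak q\nmid p\mathfrak m$, the norm of $z_{p^\infty\mathfrak m\mathfrak q}$ is $(1-\mathrm{Frob}_{\mathfrak q}^{-1})z_{p^\infty\mathfrak m}$. See [Ka2, §§15.5–15.6] and [JLK, §3].

The elements $N\mathfrak a-\sigma_{\mathfrak a}$ generate the annihilator of $\mathbb Z_p(1)$. Hence $(\epsilon(g)-g)z_{p^\infty\mathfrak m}$ is an integral class for every $g\in G_K$. Fix $g_0$ in an inertia group above $p$ with
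$$c=\epsilon(g_0)-\psi(g_0)\ne0.$$

For an admissible set $J$, let $M_J$ be the field cut out by the $\ell_{\mathfrak q}$, with Galois group $G_J\cong(\mathbb Z/p^n)^J$. The element $g_0$ acts trivially on $M_J$. Put $\mathbb T_J=T\otimes\Lambda[G_J]$, where $g\in G_K$ acts on the second factor by the inverse of its image in $\Gamma\times G_J$. Take $\mathfrak m=\mathfrak f\prod_{\mathfrak q\in J}\mathfrak q$. Twisting $(\epsilon(g_0)-g_0)z_{p^\infty\mathfrak m}$ by $\gamma$ and applying Shapiro's lemma gives a class
$$z_J\in H^1(G_{\Sigma\cup J},\mathbb T_J).$$
These classes have two properties.

- (E1) The class $z_J$ restricts to zero on the inertia group at each $\mathfrak q\in J$.
- (E2) Its image in the cohomology of $\mathbb T_{J-\mathfrak q}$ is $P_{\mathfrak q}z_{J-\mathfrak q}$. Here $P_{\mathfrak q}=1-\psi(\mathfrak q)^{-1}\gamma_{\mathfrak q}^{-1}\in\Lambda$, and $\gamma_{\mathfrak q}\ne1$ is the Frobenius of $\mathfrak q$ in $\Gamma$.

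In (E2) we have used that $\mathfrak q$ splits completely in $M_{J-\mathfrak q}$.

**Theorem 3.4.1 (Kato [Ka2, Proposition 15.9])**
*Let $\bar z_J\in H^1(M_J,T)$ be the image of $z_J$ under the augmentation $\Lambda\to\mathcal O$. Then $\exp^*\bar z_J=c\,\theta\,\omega$ with $\theta\in M_J\otimes_KL$. For $\sigma\in G_J$, the image of $\sigma\theta$ in $\overline{\mathbb Q}$ is*
$$\Omega^{-1}\sum_{\mathfrak b}\overline\psi(\mathfrak b)N\mathfrak b^{-s}\Big|_{s=k},$$
*summed over the ideals $\mathfrak b$ prime to $\Sigma\cup J$ with Artin symbol $\sigma$.*

**Theorem 3.4.2 (The Main Conjecture [JLK, §5]; see also [BF, §4])**
*The $\Lambda$-module $H^1(G_\Sigma,\mathbb T_\emptyset)$ has rank one, and $H^2(G_\Sigma,\mathbb T_\emptyset)$ is torsion. The image of $z_{p^\infty\mathfrak f}$ is a basis of*
$$\det\nolimits_\Lambda^{-1}R\Gamma(G_\Sigma,\mathbb T_\emptyset)\subset H^1(G_\Sigma,\mathbb T_\emptyset)\otimes\operatorname{Frac}\Lambda .$$

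This is stated in [JLK] for characters of finite order, from which $\psi$ differs by a character of $\Gamma$. Passing from $\mathcal O_K[1/p]$ to $\mathcal O_K[1/p\mathfrak f]$ changes the cohomology only by pseudo-null modules.

For a character $\eta:\Gamma\to\mathbb Z_p^\times$, let $T_\eta,A_\eta,A'_\eta$ be obtained by replacing $\psi$ with $\psi\eta$. We only use $\eta$ so close to $1$ that this changes neither $\operatorname{ord}c$ nor the groups $H^0$ of $A$ and $A'$ over $K$ and over $K_v$ for $v\in\Sigma$. Put $\tau_0=\operatorname{ord}c+\tau-b$.

**Corollary 3.4.3** *There are characters $\eta$ arbitrarily close to $1$ with the following properties. The group*
$$Y=\ker\Big(H^1(G_\Sigma,A_\eta)\to\bigoplus_{v\in\Sigma}H^1(K_v,A_\eta)\Big)$$
*is finite. Modulo torsion, the image of $z_\emptyset$ in $H^1(G_\Sigma,T_\eta)$ is $\pi^{\tau_0+\operatorname{len}Y}$ times a generator.*

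*Proof:* After inverting some nonzero $h\in\Lambda$, the complex in Theorem 3.4.2 becomes a free module of rank one in degree one. Take $\eta$ with $\eta(h)\ne0$. Determinants commute with base change. So, modulo torsion, the image of $z_\emptyset$ is a generator times $\pi$ to the power
$$\operatorname{ord}c+\operatorname{len}H^2(G_\Sigma,T_\eta)-\operatorname{len}H^1(G_\Sigma,T_\eta)_{tors}.$$
The last group is $H^0(K,A'_\eta)$. The result now follows from the Poitou–Tate sequence
$$0\to Y^\vee\to H^2(G_\Sigma,T_\eta)\to\bigoplus_{v\in\Sigma}H^0(K_v,A_\eta)^\vee\to H^0(K,A_\eta)^\vee\to0.\qquad\square$$

## 4 The Structure of Selmer Groups

### 4.1 Limits of auxiliary primes

Everything in this subsection applies equally to the twists by $\eta$. Fix a non-principal ultrafilter $\mathcal U$ on the positive integers; "almost all $n$" refers to $\mathcal U$.

A *limit prime* $\mathfrak q$ is a sequence of auxiliary primes $\mathfrak q_n$ of level $n$, given for almost all $n$. For each $\mathfrak q_n$ we fix a decomposition group. In it we fix an inertia element $\sigma$ with $\ell_{\mathfrak q_n}(\sigma)=1$, and a Frobenius lift $\phi$ with $\ell_{\mathfrak q_n}(\phi)=0$. A finite set $Q$ of limit primes is *admissible* if, for almost all $n$, its $n$-th terms are distinct and form an admissible set $Q_n$.

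Let $Q$ be admissible and let $W$ be a finite subquotient of $T$, $A$ or $A'$. The groups $H^1(G_{\Sigma\cup Q_n},W)$ have bounded order. Their ultraproduct $H^1_Q(W)$ is therefore finite, and isomorphic to the $n$-th group for almost all $n$. Put
$$H^1_Q(T)=\varprojlim_mH^1_Q(T/p^m),\qquad H^1_Q(A)=\varinjlim_mH^1_Q(A[p^m]),$$
and likewise for $A'$. Ultraproducts, direct limits and inverse limits of finite groups are exact, so the usual cohomology sequences persist.

For large $n$ the decomposition group at $\mathfrak q_n$ acts trivially on $W$. Evaluating cocycles at $\phi$ and at $\sigma$ then identifies $H^1(K_{\mathfrak q_n},W)$ with $W^2$. For $W=T,A,A'$ this gives maps $f_{\mathfrak q},s_{\mathfrak q}:H^1_Q(W)\to W$ respectively, and an exact sequence
$$0\to H^1(G_\Sigma,W)\to H^1_Q(W)\xrightarrow{\ (s_{\mathfrak q})\ }W^Q.$$
In particular $H^1_Q(T)$ is finitely generated and $H^1_Q(A)$ is cofinitely generated.

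The local pairing at $\mathfrak q$ of $x\in H^1_Q(T)$ and $y\in H^1_Q(A)$ is a fixed unit times
$$f_{\mathfrak q}(x)s_{\mathfrak q}(y)-s_{\mathfrak q}(x)f_{\mathfrak q}(y).$$
This holds also for $p=2$, since $\ell_{\mathfrak q_n}\cup\ell_{\mathfrak q_n}$ is killed by $2$ and so vanishes locally modulo $2^{n-1}$.

Let $\mathcal L=\mathcal L_\Sigma\oplus(\mathcal O^2)^Q$. We have localisation maps $H^1_Q(T)\to\mathcal L$ and $H^1_Q(A)\to\mathcal L^\vee$. By Poitou–Tate duality at finite level, their images are exact annihilators of one another. For a submodule $\mathcal F\subset\mathcal L$, let $H(\mathcal F)\subset H^1_Q(T)$ be the preimage of $\mathcal F$, and let $Y(\mathcal F)\subset H^1_Q(A)$ be the preimage of its annihilator. For $\mathcal F\subset\mathcal F'$ we obtain an exact sequence
$$0\to H(\mathcal F)\to H(\mathcal F')\to\mathcal F'/\mathcal F\to Y(\mathcal F)^\vee\to Y(\mathcal F')^\vee\to0.\tag{3}$$
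We also have
$$\operatorname{rank}H(\mathcal F)-\operatorname{corank}Y(\mathcal F)=\operatorname{rank}\mathcal F-\#Q-1.\tag{4}$$
Indeed, when $\mathcal F$ is cut out by the conditions $s_{\mathfrak q}=0$ for all $\mathfrak q$, this is the global Euler characteristic formula for $G_\Sigma$. The general case follows from (3).

**Lemma 4.1.1** *Let $Q$ be admissible. A new limit prime $\mathfrak r$, with $Q\cup\{\mathfrak r\}$ admissible, can be chosen to satisfy either one of the following.*

*(a) Given a non-torsion $x\in H^1_Q(T)$, we have $f_{\mathfrak r}(x)\ne0$. If an infinite submodule $Y\subset H^1_Q(A)$ is also given, then moreover $f_{\mathfrak r}(Y)=D$.*

*(b) Given $g\in G_{\mathcal K}$, we have $f_{\mathfrak r}(y)=y(g)$ for all $y$ in $S$ and in $S'$.*

*Proof:* Let $F_n=\mathcal K_nM_{Q_n}(U_n(Q_n)^{1/p^n})$. By Lemma 3.3.3, any new prime which splits completely in $F_n$ can be adjoined admissibly to $Q_n$.

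(a) By Lemma 3.3.1 there is a $C$ such that, for each $m$ and all large $n$, $p^C$ kills $H^1(F_n/K,W)$ for $W=T/p^m$ and $W=A[p^m]$. Choose a copy of $D$ in $Y$, and an element $y$ of it with $p^Cy\ne0$. Choose $m$ so that $y$ lifts to $H^1_Q(A[p^m])$ and $p^Cx\ne0$ in $H^1_Q(T/p^m)$.

For almost all $n$, the classes $x$ and $y$ then give two nonzero homomorphisms on $G_{F_n}$. A group is not the union of two proper subgroups, so both are nonzero at some common element. Choose $\mathfrak r_n$ with this Frobenius, by Chebotarev's theorem. Then $f_{\mathfrak r}(x)\ne0$, and $f_{\mathfrak r}(Y)$ contains a nonzero divisible module.

(b) Let $E_n\supset\mathcal K_n$ be increasing finite Galois extensions of $K$ whose union is the maximal extension unramified outside $\Sigma$. We claim that $E_n\cap F_n=\mathcal K_n$. Granting this, take $\mathfrak r_n$ with Frobenius $g$ on $E_n$ and trivial Frobenius on $F_n$.

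Let $\zeta$ be a primitive $p^n$-th root of unity. Every character of the abelian group $G(F_n/\mathcal K_n)$ has the form $\chi=\chi_\alpha\zeta^\ell$. Here $\chi_\alpha$ is the Kummer character of some $\alpha\in U_n(Q_n)$, and $\ell$ is a combination of the $\ell_{\mathfrak q_n}$.

Suppose that $\chi$ factors through $E_n\cap F_n$. For each of the chosen inertia elements $\sigma$ and each $h\in G_K$,
$$1=\chi(h\sigma h^{-1})=\chi_\alpha(\sigma)^{\epsilon(h)}\zeta^{\ell(\sigma)}.$$
Hence $\zeta^{\ell(\sigma)}\in K$. So $\zeta^\ell$ is a homomorphism $G_K\to\mu_{p^n}(K)$ unramified outside $Q_n$, and is therefore the Kummer cocycle of some $\beta\in U_n(Q_n)$. Now $\chi=\chi_{\alpha\beta}$ is unramified at $Q_n$. Thus $\alpha\beta\in U_n(\emptyset)$, and $\chi$ is trivial. $\square$

### 4.2 The Selmer group and derivatives of elliptic units

For $J\subset Q$, let $\mathcal F_J\subset\mathcal L$ be defined by $f_{\mathfrak q}=0$ for $\mathfrak q\in J$ and $s_{\mathfrak q}=0$ for $\mathfrak q\in Q-J$. The modules $H_J=H(\mathcal F_J)$ and $Y_J=Y(\mathcal F_J)$ do not change when $Q$ is enlarged. By (4), $\operatorname{rank}H_J=1+\operatorname{corank}Y_J$.

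**Proposition 4.2.1**
*There are classes $\kappa_J\in H_J$ for $J\subset Q$, with $\kappa_\emptyset$ the image of $z_\emptyset$, such that*
$$s_{\mathfrak q}(\kappa_J)=-f_{\mathfrak q}(\kappa_{J-\mathfrak q})\qquad(\mathfrak q\in J).\tag{5}$$
*The family extends when $Q$ is enlarged. It is defined for all twists $\eta$ at once, and its reduction modulo $p^m$ depends only on $\eta$ modulo $p^m$.*

*Proof:* We first work at one level $n\ge2$, and drop the index $n$. Put
$$R=\Lambda/p^{n-1},\qquad B_J=R[X_{\mathfrak q}:\mathfrak q\in J]/(X_{\mathfrak q}^2).$$
Sending $\sigma^{-1}\in G_J$ to $\prod_{\mathfrak q}(1+\ell_{\mathfrak q}(\sigma)X_{\mathfrak q})$ makes $B_J$ a quotient of the Galois module $\mathbb T_J$. An element of $R$ which is nonzero modulo $\pi$ is not a zero divisor. This applies to each $P_{\mathfrak q}$. It also shows that $B_J$ has no nonzero $G_K$-invariants.

By induction on $J$, we choose cocycles $\xi_J:G_{\Sigma\cup J}\to B_J$ representing $z_J$ such that
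$$\xi_J\equiv P_{\mathfrak q}\xi_{J-\mathfrak q}\bmod X_{\mathfrak q}\qquad(\mathfrak q\in J).\tag{6}$$
Start with any representative. By (E2), the two sides of (6) differ by the coboundary of a unique element of $B_J/X_{\mathfrak q}$. By uniqueness and induction, these elements agree modulo $(X_{\mathfrak q},X_{\mathfrak q'})$. They therefore come from one element of $B_J$, and we subtract its coboundary. Let $u_J$ be the coefficient of $\prod_{\mathfrak q\in J}X_{\mathfrak q}$ in $\xi_J$.

Fix $\mathfrak q\in J$, with its elements $\sigma$ and $\phi$. They act on $B_J$ by $1+X_{\mathfrak q}$ and $1-P_{\mathfrak q}$. By (E1), $z_J$ is represented locally at $\mathfrak q$ by a cocycle with values in the inertia invariants of $\mathbb T_J$. These invariants are the multiples of $\sum_{0\le a<p^n}\sigma^{-a}$, whose image in $B_J$ is
$$p^n+\tbinom{p^n}{2}X_{\mathfrak q}=0.$$
So $\xi_J$ is locally a coboundary: for some $\beta\in B_J$,
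$$\xi_J(\sigma)=X_{\mathfrak q}\beta,\qquad\xi_J(\phi)=-P_{\mathfrak q}\beta.$$
Compare the second equation with (6) and cancel $P_{\mathfrak q}$. This gives $\beta\equiv-\xi_{J-\mathfrak q}(\phi)\bmod X_{\mathfrak q}$. Taking top coefficients,
$$u_J(\sigma)=-u_{J-\mathfrak q}(\phi),\qquad u_J(\phi)\in P_{\mathfrak q}R.\tag{7}$$

Now fix $m$ and apply $\eta:R\to\mathcal O/p^m$. For large $n$ every $P_{\mathfrak q_n}$ maps to zero, because $\mathfrak q_n$ splits in $\mathcal K_n$ and $K_\infty\subset\mathcal K$. By (6), only the top coefficient of $\xi_J$ survives. Hence $u_J$ becomes a cocycle with values in $T_\eta/p^m$. These cocycles are compatible in $m$ and define $\kappa_J$. By (7), $\kappa_J$ lies in $H_J$ and satisfies (5). $\square$

**Theorem 4.2.2**
*For every $J\subset Q$ and every surjection $\lambda:\mathcal F_J\to\mathcal O$,*
$$\operatorname{ord}\lambda(\kappa_J)=\tau_0+\operatorname{len}Y(\ker\lambda),\tag{8}$$
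*where both sides may be infinite.*

*Proof:* Call $J$ *regular* if $Y_J$ is finite. In that case let $x_J$ generate $H_J$ modulo torsion. Steps 1 and 2 apply to any of the twists.

*Step 1: the irregular case.* Suppose that $Y_J$ is infinite. We must show that $\kappa_J$ is torsion. If it is not, Lemma 4.1.1(a) gives $\mathfrak r$ with $f_{\mathfrak r}(\kappa_J)\ne0$ and $f_{\mathfrak r}(Y_J)=D$. Pair $\kappa_{J\cup\mathfrak r}$ with $y\in Y_J$. Only the term at $\mathfrak r$ can be nonzero, so $s_{\mathfrak r}(\kappa_{J\cup\mathfrak r})f_{\mathfrak r}(y)=0$ for all such $y$. This contradicts (5).

*Step 2: neighbours.* For regular $J$, the sequence (3) gives
$$\operatorname{len}Y(\ker\lambda)=\operatorname{ord}\lambda(x_J)+\operatorname{len}Y_J.\tag{9}$$
Consider the assertion
$$(*_J)\qquad\kappa_J\equiv\text{unit}\cdot\pi^{\tau_0+\operatorname{len}Y_J}x_J\quad\text{modulo torsion}.$$
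It implies (8) for every $\lambda$. Conversely, it follows from (8) for any one $\lambda$ with $\lambda(x_J)\ne0$.

For $\mathfrak q\in J$, the kernel of $s_{\mathfrak q}$ on $\mathcal F_J$ equals the kernel of $f_{\mathfrak q}$ on $\mathcal F_{J-\mathfrak q}$. Let $Y_{J,\mathfrak q}$ be the group $Y$ attached to this kernel. Call $J$ and $J-\mathfrak q$ *neighbours* if $Y_{J,\mathfrak q}$ is finite. By (9), this is equivalent to each of the following:

- $J$ is regular and $s_{\mathfrak q}(x_J)\ne0$;
- $J-\mathfrak q$ is regular and $f_{\mathfrak q}(x_{J-\mathfrak q})\ne0$.

By (5), the assertions $(*)$ for two neighbours are equivalent.

*Step 3: a general twist.* Take $\eta$ as in Corollary 3.4.3, so that $\emptyset$ is regular and $(*_\emptyset)$ holds. We prove $(*_J)$ for all regular $J$, in all enlargements of $Q$, by induction on $\#J$.

If $s_{\mathfrak q}(x_J)\ne0$ for some $\mathfrak q\in J$, then $J$ has a smaller neighbour and we are done. Otherwise $x_J\in H_\emptyset$, so $x_J$ is a nonzero multiple of $x_\emptyset$ modulo torsion. In this second case $f_{\mathfrak q}(x_\emptyset)=0$ for every $\mathfrak q\in J$.

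In the second case, pick $\mathfrak q\in J$. The group $Y_{J,\mathfrak q}$ is infinite. Choose $\mathfrak r$ with $f_{\mathfrak r}(x_\emptyset)\ne0$ and $f_{\mathfrak r}(Y_{J,\mathfrak q})=D$. Then $J'=J\cup\mathfrak r$ is a neighbour of $J$, so $s_{\mathfrak r}(x_{J'})\ne0$.

If $s_{\mathfrak q}(x_{J'})$ were zero, pairing $x_{J'}$ with $Y_{J,\mathfrak q}$ would give $s_{\mathfrak r}(x_{J'})D=0$, which is false. Hence $J'-\mathfrak q$ is a neighbour of $J'$. It has the same size as $J$ and contains $\mathfrak r$. Since $f_{\mathfrak r}(x_\emptyset)\ne0$, it falls under the first case. This proves $(*_J)$.

*Step 4: removing the twist.* Let $J$ be regular for $T$ itself. Choose $\mathfrak r$ with $f_{\mathfrak r}(x_J)\ne0$. Let $Y_\eta$ be the group $Y_{J\cup\mathfrak r,\mathfrak r}$ formed with $A_\eta$, so that $Y_1$ is finite. We claim that $Y_\eta\cong Y_1$ for $\eta$ close to $1$.

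Let $p^C$ kill $H^0(K_v,A)$ for all $v\in\Sigma$. The group $Y_\eta[p^m]$ is the image in $H^1_Q(A_\eta)$ of a subgroup of $H^1_Q(A_\eta[p^m])$. That subgroup is cut out by the vanishing of certain $f_{\mathfrak q}$ and $s_{\mathfrak q}$, and by the condition of dying in $H^1(K_v,A_\eta)$ for $v\in\Sigma$. Both locally and globally, the kernel of $H^1(A_\eta[p^m])\to H^1(A_\eta)$ consists of the boundaries of invariant elements. It is therefore determined by $A_\eta[p^{m+C}]$.

Thus $Y_\eta[p^m]\cong Y_1[p^m]$ once $\eta\equiv1\bmod p^{m+C}$. Taking $m$ with $p^{m-1}Y_1=0$ proves the claim.

For $\eta$ as in Step 3 and close to $1$, the value of $f_{\mathfrak r}$ on the twisted class $\kappa_J$ therefore has valuation $\tau_0+\operatorname{len}Y_1$. By Proposition 4.2.1, this value tends to the untwisted $f_{\mathfrak r}(\kappa_J)$ as $\eta\to1$. So (8) holds for $\lambda=f_{\mathfrak r}$, and $(*_J)$ follows. $\square$

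### 4.3 Connection with $L$-values

For an admissible set $J$ of limit primes, let $S(J)$ be the group $Y$ attached to the kernel of $\lambda_p$ on $\mathcal F_J$. It is defined by the Bloch–Kato conditions away from $J$, and by $f_{\mathfrak q}=0$ for $\mathfrak q\in J$. In particular $S(\emptyset)=S$.

**Theorem 4.3.1**
*We have $\lim_{\mathcal U}\operatorname{ord}\delta(J_n)=\tau+\operatorname{len}S(J)$.*

*Proof:* Fix $m$, and write $M=M_{J_n}$. After augmentation, the restriction of $z_{J_n}$ to $G_M$ is $\sum_\sigma\sigma\bar z_{J_n}\otimes\sigma^{-1}$. Taking the top coefficient, we see that $u_{J_n}$ restricts in $H^1(M,T/p^m)$ to the reduction of
$$\sum_{\sigma\in G_{J_n}}\Big(\prod_{\mathfrak q\in J_n}\ell_{\mathfrak q}(\sigma)\Big)\sigma\bar z_{J_n}.$$
So for almost all $n$, the localisation of this class at $p$ differs from the restriction of the localisation of $\kappa_J$ by an element of $p^mH^1(M\otimes\mathbb Q_p,T)$.

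The extension $M/K$ is unramified at $p$. Apply $\exp^*$, and use Theorem 3.4.1 and Lemma 3.1.1. We obtain
$$\operatorname{ord}\big(c\,\delta(J_n)-\pi^b\lambda_p(\kappa_J)\big)\ge m-C,$$
with $C$ independent of $m$ and $n$. Hence $c\,\delta(J_n)$ tends to $\pi^b\lambda_p(\kappa_J)$ along $\mathcal U$. Now apply Theorem 4.2.2 with $\lambda=\lambda_p$. $\square$

Every infinite set of levels belongs to some non-principal ultrafilter, so we deduce:

**Corollary 4.3.2** *The number $d_i$ is the minimum of $\operatorname{len}S(J)$ over all $\mathcal U$ and all admissible sets $J$ of $i$ limit primes.* $\square$

### 4.4 Duality

It remains to find how small $S(J)$ can be.

**Lemma 4.4.1** *We have $d_i\ge\sum_{j>i}a_j$.*

*Proof:* The group $S(J)$ contains the kernel of $(f_{\mathfrak q}):S\to D^J$. The dual of this kernel is a quotient of $S^\vee$ by $i$ elements, so its length is at least $\sum_{j>i}a_j$. $\square$

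**Proposition 4.4.2**
*There is a sequence $b_1\ge b_2\ge\cdots\ge0$, with $b_j\le a_j$ and exactly $r$ infinite terms, such that*
$$d_i\le e+\sum_{j>i}b_j$$
*whenever $i=0$ or $b_i>b_{i+1}$.*

*Proof:* Evaluation of cocycles gives a homomorphism $G_{\mathcal K}\to S^\vee\times S'^\vee$. Its image $\mathcal G$ is a finitely generated $\mathbb Z_p$-module. By Lemma 4.1.1(b) we can choose an admissible $Q$ such that $f_{\mathfrak q}$ is evaluation at an element $g_{\mathfrak q}\in\mathcal G$, and the $g_{\mathfrak q}$ represent every class in $\mathcal G/p\mathcal G$. In particular they generate $\mathcal G$. So the common kernels of the $f_{\mathfrak q}$ on $S$ and on $S'$ are $Z$ and $Z'$.

Let $\mathcal F=\ker\lambda_p\oplus(\mathcal O^2)^Q$ and $H=H(\mathcal F)$. Then $Y(\mathcal F)=Z$, so $H$ has rank $\#Q$ by (4). Let $P$ be the image of
$$(f,s):H\to\mathcal O^Q\oplus\mathcal O^Q,$$
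and let $\tilde P$ be its saturation. Since $H$ is saturated in $H^1_Q(T)$, the map $H\otimes D\to H^1_Q(A')$ is injective. It carries the kernel of $(f,s)\otimes D$ into $Z'$. Therefore $P\cong H/H_{tors}$, and $\operatorname{len}(\tilde P/P)\le\operatorname{len}Z'$.

For $J\subset Q$, put
$$\lambda_J=\big((f_{\mathfrak q})_{\mathfrak q\in J},(s_{\mathfrak q})_{\mathfrak q\notin J}\big):\tilde P\to\mathcal O^Q.$$
The sequence (3) gives
$$0\to\mathcal O^Q/\lambda_J(P)\to S(J)^\vee\to Z^\vee\to0,\tag{10}$$
and hence
$$\operatorname{len}S(J)\le e+\operatorname{ord}\det(\lambda_J\mid\tilde P).\tag{11}$$

Choose bases $x_j$ of $\tilde P$ and $w_j$ of $\mathcal O^Q$ such that $s(x_j)=\pi^{b_j}w_j$ with $b_1\ge b_2\ge\cdots$. Set $b_j=0$ for $j>\#Q$. By (10) with $J=\emptyset$, the module $\bigoplus\mathcal O/\pi^{b_j}$ is a subquotient of $S^\vee$ of rank $r$. So $b_j\le a_j$, and exactly $r$ of the $b_j$ are infinite. The case $i=0$ now follows from (11).

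Suppose that $b_i>b_{i+1}$. We define two homomorphisms $\alpha,\beta:\mathcal G\to\mathbb F^i$, each with image spanning $\mathbb F^i$.

For $j\le i$, the element $\pi^{-1}x_j\in H\otimes\Phi$ gives a class $y_j\in H^1_Q(A')$. Since $b_j\ge1$, we have $s(y_j)=0$, so $y_j\in S'$. Its value at $g_{\mathfrak q}$ is $\pi^{-1}f_{\mathfrak q}(x_j)\bmod\mathcal O$. Evaluating $y_1,\dots,y_i$ therefore defines a homomorphism $\alpha$ with
$$\alpha(g_{\mathfrak q})=(f_{\mathfrak q}(x_j)\bmod\pi)_{j\le i}.$$
If these vectors did not span, some primitive combination of $x_1,\dots,x_i$ would be divisible by $\pi$ in $\mathcal O^Q\oplus\mathcal O^Q$. This is impossible because $\tilde P$ is saturated.

The first projection maps $\mathcal G$ into $(S/Z)^\vee$, which (10) identifies with $\mathcal O^Q/s(P)$. Let $\beta$ be the composite of this projection with the map to
$$\mathcal O^Q/(\pi,w_{i+1},w_{i+2},\dots)\cong\mathbb F^i.$$
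By the formula for the local pairing, $\beta(g_{\mathfrak q})$ is a unit times the image of the standard basis vector at $\mathfrak q$. So the image of $\beta$ spans too.

Now choose $J=\{\mathfrak q_1,\dots,\mathfrak q_i\}\subset Q$ one element at a time, keeping the vectors $\alpha(g_{\mathfrak q_h})$ independent and the vectors $\beta(g_{\mathfrak q_h})$ independent. At each stage we need only avoid two proper subgroups of $\mathcal G/p\mathcal G$, which is possible.

By the choice of $J$, the matrix $U=(f_{\mathfrak q}(x_j))_{\mathfrak q\in J,\,j\le i}$ is invertible over $\mathcal O$, and the $w_j$ with $j>i$ give a basis of $\mathcal O^Q/\mathcal O^J$. In these bases $\lambda_J$ has matrix
$$\begin{pmatrix}U&*\\ \pi^{b_i}*&\operatorname{diag}(\pi^{b_j})_{j>i}\end{pmatrix},$$
where each $*$ is integral. Since $b_i>b_j$ for all $j>i$, its determinant has valuation $\sum_{j>i}b_j$. The result follows from (11) and Corollary 4.3.2. $\square$

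*Proof of Theorem 1.0.1:* Theorem 4.3.1 with $J=\emptyset$ gives $d_0=\operatorname{len}S$. Lemma 4.4.1 gives $d_i=\infty$ for $i<r$, and Proposition 4.4.2 gives $d_r<\infty$. This proves (i).

The function $\mathcal A$ is convex and non-increasing, so $\mathcal A\le\mathcal N$ by Lemma 4.4.1. Let $\mathcal B\le\mathcal A$ be the function formed in the same way from the $b_j$. By Proposition 4.4.2, $\mathcal N\le\mathcal B+e$ at every vertex of $\mathcal B$, including $r$. Between vertices the inequality follows from the convexity of $\mathcal N$. Beyond the last vertex it follows because $\mathcal B$ is constant there and $\mathcal N$ is non-increasing. This proves (ii), and (iii) follows from Corollary 3.3.2. $\square$

## 5 Application to Elliptic Curves

### 5.1 Descent to $\mathbb Q$

*Proof of Theorem 1.0.2:* Let $\mathfrak p$ be the prime of $K$ given by our embedding. Then $A=E[\mathfrak p^\infty]$, and $S$ is the $\mathfrak p$-primary part of $\mathrm{Sel}_{p^\infty}(E/K)$ by [BK, Example 3.11].

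Complex conjugation acts $\mathcal O_K$-semilinearly on $\mathrm{Sel}_{p^\infty}(E/K)$. The restriction map from $\mathrm{Sel}_{p^\infty}(E/\mathbb Q)$ to the invariants has finite kernel and cokernel, and is bijective for odd $p$. By Galois descent, the map
$$\mathrm{Sel}_{p^\infty}(E/\mathbb Q)\otimes_{\mathbb Z_p}\mathcal O\to S$$
has finite kernel and cokernel, and is bijective if $p\nmid2\operatorname{disc}K$. Theorem 1.0.1(i) now gives the corank.

Suppose that $p\nmid2\operatorname{disc}K$ and $E(K)[p]=0$. We may take $\pi=p$. By the Weil pairing, the Cartier dual of $E[\mathfrak p]$ is $E[\overline{\mathfrak p}]$, and neither module is trivial. So Theorem 1.0.1(iii) applies. $\square$

### 5.2 Remarks on the Error Term

If $p$ does not divide the class number of $K$, then $\mathcal K=K(A,\mu_{p^\infty})$. Its Galois group is a subgroup of $\mathcal O^\times\times\mathbb Z_p^\times$ of rank two, so it has at most four generators. Thus $Z$ is a subquotient of $D^4$ killed by the annihilator of $H^0(K,A)$, and likewise for $Z'$. This gives
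$$e\le4\operatorname{len}H^0(K,A)+4\operatorname{len}H^0(K,A').$$
The torsion of CM elliptic curves over $K$ is bounded. So for the curves of Theorem 1.0.2, $e$ is bounded by an absolute constant at every prime, including $2$.

In general the error term cannot be dropped.

**Proposition 5.2.1**
*We always have $d_i\ge\operatorname{len}Z$. There are pairs $(K,\psi)$ with $p=2$ and $Z\ne0$, and for these $\mathcal N\ne\mathcal A$.*

*Proof:* A class in $Z$ dies over some $\mathcal K_m$, and auxiliary primes of level $n\ge m$ split completely in that field. So $Z\subset S(J)$ for every $J$, which gives the inequality. Since $\mathcal A$ is eventually zero, it remains to find an example.

Take $K$ whose class group has $2$-rank at least $7$. The character $(a)\mapsto a^2$ of the principal ideals extends to a Hecke character of conductor $1$. Let $\psi$ be a positive power of it which is trivial modulo $\pi$. Then $A[\pi]=\mu_2\otimes\mathbb F$.

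The space $U_1(\emptyset)/K^{\times2}$ has dimension at least $8$, while $(K\otimes\mathbb Q_2)^\times$ modulo squares has dimension at most $6$. So the elements of $U_1(\emptyset)$ which are local squares above $2$ span a subspace of $H^1(G_\Sigma,A[\pi])$ of dimension at least $2$.

The kernel of $H^1(G_\Sigma,A[\pi])\to H^1(G_\Sigma,A)$ has dimension one. Hence this subspace has nonzero image. The image is locally trivial at $\Sigma$ and dies over $\mathcal K_1$, so it lies in $Z$. $\square$
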